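\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\fp}{f.p.}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mE}{\mathcal{E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The sharp range of positivity for fractional GJMS operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give sharp forms of the positivity theorem and the strong maximum principle of Case and Chang for the fractional GJMS operators $P_{2\gamma}$ on the boundary $M^n$ of a Poincar\'e--Einstein manifold. For $1<\gamma<\min\{2,n/2\}$ and nonnegative Yamabe constant, we show that positivity, the strong maximum principle, and the existence of a metric with semi-positive fractional $Q$-curvature are equivalent, and that every such metric has positive scalar curvature. We then show that the range $\gamma\leq2$ cannot be enlarged. Under the curvature hypotheses of Case and Chang, the maximum principle can fail for every $n\geq5$ and every $\gamma\in(2,n/2)$. So can nonnegativity, except possibly when $\gamma\in(3,7/2)$ and $n\leq37$ is odd. We also disprove a conjecture of F.\ Wang on the first scattering pole.
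\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The fractional GJMS operators $P_{2\gamma}$ of Graham and Zworski~\cite{GZ} are conformally covariant operators with principal part $(-\Delta)^\gamma$ on the boundary of a Poincar\'e--Einstein manifold $(X^{n+1},M^n,g_+)$. Variational problems for the associated curvatures $Q_{2\gamma}$ rely on two properties of these operators. One is positivity as a quadratic form. The other is the \emph{strong maximum principle}: if $f\in C^\infty(M)$ and $P_{2\gamma}f\geq0$, then $f>0$ or $f\equiv0$.

For $\gamma\in(0,1)$, Guillarmou and Qing~\cite{GQ} deduced both properties from the positivity of the Yamabe constant. For $1<\gamma<\min\{2,n/2\}$, Case and Chang~\cite[Theorems~1.2 and~1.3]{CC} proved that $P_{2\gamma}\geq0$ if one representative of the conformal boundary satisfies both
\begin{equation}
\label{eqn:hyp}
R\geq0 \qquad\text{and}\qquad Q_{2\gamma}\geq0 .
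\end{equation}
They also proved the strong maximum principle when, in addition, $Q_{2\gamma}$ is \emph{semi-positive}, meaning nonnegative and not identically zero. The corresponding results for $\gamma=2<n/2$ are due to Xu and Yang~\cite{XY} and Gursky and Malchiodi~\cite{GM}. Two questions remain. Is~\eqref{eqn:hyp} necessary? And what happens for $\gamma>2$?

Our first result answers the first question, and replaces the pointwise assumption on the scalar curvature by a conformally invariant one.

\begin{thm}
\label{thm:equivalence}
Let $(X^{n+1},M^n,g_+)$ be a Poincar\'e--Einstein manifold whose conformal boundary has nonnegative Yamabe constant, and let $1<\gamma<\min\{2,n/2\}$. The following are equivalent.
\begin{enumerate}
\item $P_{2\gamma}>0$.
\item $P_{2\gamma}$ satisfies the strong maximum principle.
\item Some representative has semi-positive $Q_{2\gamma}$.
\item Some representative has $R>0$ and $Q_{2\gamma}>0$.
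\end{enumerate}
When they hold, the Green's functions of $P_{2\gamma}$ and $P_2$ satisfy
\begin{equation}
\label{eqn:green}
G_{2\gamma}\geq c_{n,\gamma}G_2^{\frac{n-2\gamma}{n-2}},
\end{equation}
where $c_{n,\gamma}>0$ is the constant for which the leading singularities agree. Moreover, $P_{2\gamma}\geq0$ if and only if some representative has $Q_{2\gamma}\geq0$, and every such representative has $R>0$.
\end{thm}

The assumption on the Yamabe constant cannot be dropped; see Remark~\ref{rk:yamabe}. For the Paneitz operator, this circle of results is due to Hang and Yang~\cite{HY}, Gursky, Hang and Lin~\cite{GHL}, and recently Li~\cite{Li} and Hang~\cite{Hang}. We follow their strategy. The approximate Green's function comes from~\cite{HY}, and Case and Chang already suggested using it for the fractional maximum principle. The convexity argument for the scalar curvature comes from~\cite{Li}. What is missing at fractional order is a local formula for the error term. We obtain its sign from the interior geometry instead.

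Our second result, which occupies most of this article, shows that $\gamma=2$ is the exact threshold in every dimension $n\geq5$.

\begin{thm}
\label{thm:sharp}
Let $n\geq5$ and $2<\gamma<n/2$.
\begin{enumerate}
\item There are a Poincar\'e--Einstein manifold $(X^{n+1},M^n,g_+)$, a representative with $R\geq0$ and $Q_{2\gamma}>0$, and an $f\in C^\infty(M)$ such that $P_{2\gamma}f>0$ and $\min f<0$.
\item If $\gamma\in(3,7/2)$, assume that $n$ is even or $n\geq39$. Then there are a Poincar\'e--Einstein manifold $(X^{n+1},M^n,g_+)$ and a representative satisfying~\eqref{eqn:hyp} for which $P_{2\gamma}$ has a negative eigenvalue.
\end{enumerate}
In both cases $R$ and $Q_{2\gamma}$ are constant.
\end{thm}

We have not settled part~(2) for $\gamma\in(3,7/2)$ in the odd dimensions $7\leq n\leq37$. The closest earlier result is that of Gong, Li and Wei~\cite{GLW}. They found a product metric on $\bS^2\times\bS^5$ with $R,Q_4,Q_6>0$ for which $P_6$ is positive but violates the maximum principle. For nonintegral $\gamma$ the operator depends on the filling, so one has to construct global Einstein metrics and estimate their scattering operators.

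The delicate case is part~(2) with $\gamma\in(2,3)$, and its proof explains the threshold. A perturbation of the boundary metric with frequency $k$ and amplitude $k^{-\gamma}$ tends to zero in $C^2$ exactly when $\gamma>2$. We construct Einstein fillings for perturbations of this kind and show that, in the limit, they lower $P_{2\gamma}$ by any prescribed constant on the modes of interest.

One might instead hope to deduce the positivity of $P_{2\gamma}$ for $\gamma\in(1,2)$ from local information. F.\ Wang~\cite{Wang} did so for locally conformally flat $g_+$ when $R$ is a positive constant and $Q_4\geq0$. She conjectured~\cite[Conjecture~1]{Wang} that, for any filling with $n\geq5$, the positivity of $P_2$ and $P_4$ forces the first scattering pole to be less than $\frac n2-2$. This is not the case.

\begin{thm}
\label{thm:pole}
For each $n\geq5$ there is a Poincar\'e--Einstein manifold with $P_2>0$ and $P_4>0$ whose scattering operator has a pole in $\left(\frac n2-\frac54,\frac n2-1\right)$.
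\end{thm}

Section~\ref{sec:scattering} collects the background we need. In Section~\ref{sec:positivity} we prove Theorem~\ref{thm:equivalence}. In Section~\ref{sec:examples} we prove Theorem~\ref{thm:sharp}, treating three ranges of $\gamma$ in turn. In Section~\ref{sec:pole} we prove Theorem~\ref{thm:pole}.

\section{Background from scattering theory}
\label{sec:scattering}

By a \emph{Poincar\'e--Einstein manifold} we mean the interior $X^{n+1}$ of a compact manifold with connected boundary $M^n$, with a $C^2$ conformally compact metric $g_+$ which satisfies $\Ric(g_+)=-ng_+$ and has smooth conformal boundary. A representative $h$ determines a geodesic defining function $r$, for which $g_+=r^{-2}(dr^2+h_r)$ near $M$. The expansion of $h_r$ is even below order $n$, and for even $n$ it may contain logarithms from order $n$ on~\cite{CDLS}. These are harmless when $\gamma<n/2$. A reader who requires a smooth compactification, as in~\cite{CC}, loses only the examples for Theorem~\ref{thm:sharp}(2) with $n$ even and $\gamma<3$.

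Throughout, we write
\[ a=\frac n2-\gamma>0, \qquad L=\Delta_{g_+}+a(n-a). \]
If the Yamabe constant is nonnegative, then the spectrum of $-\Delta_{g_+}$ is $[n^2/4,\infty)$ by a theorem of Lee~\cite{Lee}. In that case, for nonintegral $\gamma$ and $f\in C^\infty(M)$, there is a unique solution of $Lv=0$ of the form
\[ v=r^a\Bigl(f+\sum_{1\leq j<\gamma}f_jr^{2j}+r^{2\gamma}\mathcal S\bigl(\tfrac n2+\gamma\bigr)f+o(r^{2\gamma})\Bigr). \]
This defines the scattering operator $\mathcal S$, and one sets
\[ P_{2\gamma}=d_\gamma\mathcal S\bigl(\tfrac n2+\gamma\bigr),\qquad d_\gamma=4^\gamma\frac{\Gamma(\gamma)}{\Gamma(-\gamma)},\qquad Q_{2\gamma}=a^{-1}P_{2\gamma}1 . \]
Note that $d_\gamma>0$ on $(1,2)\cup(3,4)$ and $d_\gamma<0$ on $(2,3)$.

We use the following facts from~\cite{GZ}. The operator $P_{2\gamma}$ is a self-adjoint pseudodifferential operator with principal symbol $|\xi|^{2\gamma}$. It extends continuously to integral $\gamma$, where it is the GJMS operator and is a multiple of the obstruction to solving for the coefficient $f_\gamma$. For $f>0$, the fractional $Q$-curvature of $f^{2/a}h$ has the sign of $P_{2\gamma}f$. Finally, $\mathcal S(s)\mathcal S(n-s)=I$ after meromorphic continuation.

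We also need the following results of Case and Chang.

\begin{prop}[Case--Chang~\cite{CC}]
\label{prop:cc}
Let $1<\gamma<\min\{2,n/2\}$ and let $h$ be a representative with $R\geq0$.
\begin{enumerate}
\item $Q_{2\gamma}\leq0$ at every point where $R=0$.
\item If $R\equiv0$, then $Q_{2\gamma}\not\equiv0$.
\item If $Q_{2\gamma}\geq0$, then $R>0$ and $P_{2\gamma}\geq0$. The kernel consists of the constants if $Q_{2\gamma}\equiv0$, and is trivial otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
By~\cite[Proposition~6.4]{CC}, the adapted compactification of $g_+$ has positive scalar curvature in $X$. By the proof of~\cite[Corollary~6.6]{CC}, this scalar curvature is a positive multiple of
\[ \frac{R}{4(n-1)(\gamma-1)}-\frac{2\gamma}{d_\gamma}Q_{2\gamma}r^{2\gamma-2}+O(r^2). \]
This gives~(1). Part~(2) is~\cite[Corollary~6.7]{CC}. Given these, part~(3) is~\cite[Lemma~7.5 and Theorem~1.2]{CC}.
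\end{proof}

\section{Positivity results for $\gamma\in(1,2)$}
\label{sec:positivity}

In this section $1<\gamma<\min\{2,n/2\}$. Suppose for now that the Yamabe constant is positive, so that $G_2>0$. Set $\nu=\frac{n-2\gamma}{n-2}\in(0,1)$ and
\[ H_y(x)=c_{n,\gamma}G_2(x,y)^\nu,\qquad T\mu(x)=\int_MH_y(x)\mu(y)\,dy . \]
The constant is chosen so that the leading singularity of $H_y$ is the Riesz kernel of $(-\Delta)^{-\gamma}$. We need two properties of $T$. The first is that it is a parametrix whose error has a sign.

\begin{prop}
\label{prop:parametrix}
The operator $T$ is pseudodifferential, and $K:=I-P_{2\gamma}T$ is a pseudodifferential operator of negative order with nonnegative kernel.
\end{prop}

\begin{proof}
For $0<s<n$, an integral operator lies in $\Psi^{-s}=\Psi^{-s}_{1,0}$ if and only if its kernel is smooth off the diagonal and is locally of the form $k(x,x-y)$ with
\[ |\partial_x^\alpha\partial_z^\beta k(x,z)|\leq C_{\alpha\beta}|z|^{s-n-|\beta|}; \]
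see~\cite[Chapter~VI]{Stein}. Fix $0<\delta<\min\{1,n-2\gamma\}$. Since $P_2^{-1}$ has principal symbol $|\xi|^{-2}$, near the diagonal we have
\[ G_2=c_nd(x,y)^{2-n}(1+e),\qquad \partial_x^\alpha\partial_z^\beta e=O(|z|^{\delta-|\beta|}). \]
The function $(1+e)^\nu-1$ obeys the same bounds as $e$. Hence $T\in\Psi^{-2\gamma}$, with symbol $|\xi|^{-2\gamma}$ modulo order $-2\gamma-\delta$, and so $K\in\Psi^{-\delta}$. Its kernel is integrable, is smooth off the diagonal, and satisfies $P_{2\gamma}H_y=\delta_y-K(\cdot,y)$.

Fix $y$. Choose smooth functions $\phi_j\geq0$ of integral one whose supports shrink to $y$, and set $u_j=P_2^{-1}\phi_j>0$. The scalar curvature of $u_j^{4/(n-2)}h=(u_j^\nu)^{2/a}h$ is nonnegative, and it vanishes off the support of $\phi_j$. By Proposition~\ref{prop:cc}(1), $P_{2\gamma}(u_j^\nu)\leq0$ off that support. Since $u_j\to G_2(\cdot,y)$ in $L^1$, we have $c_{n,\gamma}u_j^\nu\to H_y$ in $L^1$. Therefore $P_{2\gamma}H_y\leq0$ on $M\setminus\{y\}$.
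\end{proof}

The second property is the fractional version of~\cite[Lemma~3.1]{Li}.

\begin{lem}
\label{lem:convex}
If $\mu\in C^\infty(M)$ is semi-positive, then $f=T\mu$ is positive and $f^{2/a}h$ has nonnegative scalar curvature.
\end{lem}

\begin{proof}
Clearly $f>0$. The scalar curvature has the sign of $P_2(f^{1/\nu})$, and hence of
\[ \mathcal N(f):=-\Delta f+\frac{\nu(n-2)}{4(n-1)}Rf-\frac{1-\nu}{\nu}\frac{|\nabla f|^2}{f}. \]
We have $\mathcal N(H_y)=0$ away from $y$. Since $\gamma>1$, the second derivatives of $H_y$ are integrable, so we may differentiate under the integral sign. Thus
\[ \mathcal N(f)=\frac{1-\nu}{\nu}\left(\int_M\frac{|\nabla H_y|^2}{H_y}\mu\,dy-\frac{\bigl|\int_M\nabla H_y\,\mu\,dy\bigr|^2}{\int_MH_y\,\mu\,dy}\right), \]
which is nonnegative by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
Write $P=P_{2\gamma}$. When the Yamabe constant is positive, $K$ is a compact positive operator on $C^0(M)$. Let $\varrho$ be its spectral radius. If $\varrho\geq1$, the Krein--Rutman theorem gives a semi-positive $\mu$ with $K\mu=\varrho\mu$, and $\mu$ is smooth because $K$ has negative order. Then $f_0:=T\mu>0$ satisfies
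\begin{equation}
\label{eqn:kr}
Pf_0=(1-\varrho)\mu .
\end{equation}

\emph{Case 1: The Yamabe constant is zero, or $\varrho>1$.} There is an $f_0>0$ with $-Pf_0$ semi-positive. This follows from Proposition~\ref{prop:cc}(1),(2) applied to a scalar-flat representative, or from~\eqref{eqn:kr}, respectively. Then $\int f_0Pf_0<0$, and $-f_0$ violates the maximum principle. Also $\int f_0Pf=\int fPf_0<0$ for all $f>0$, so no representative has $Q_{2\gamma}\geq0$. Thus all the conditions in the theorem fail.

\emph{Case 2: $\varrho=1$.} The metric $f_0^{2/a}h$ has $Q_{2\gamma}\equiv0$, and $R\geq0$ by Lemma~\ref{lem:convex}. By Proposition~\ref{prop:cc}(3) it has $R>0$, and $P\geq0$ with kernel $\bR f_0$. If $Pf\geq0$, then $\int f_0Pf=0$ forces $f\in\bR f_0$. Hence (1)--(4) all fail, and the last assertion of the theorem holds.

\emph{Case 3: $\varrho<1$.} For $\phi\in C^\infty(M)$, the function $\mu=\sum_{j\geq0}K^j\phi$ solves $\mu-K\mu=\phi$. It is therefore smooth, and $PT\mu=\phi$. So $P$ is surjective, and hence invertible by self-adjointness. If $\phi$ is semi-positive, then $\mu\geq\phi$ and $P^{-1}\phi\geq T\phi>0$. This proves~(2) and~\eqref{eqn:green}. By Lemma~\ref{lem:convex} and Proposition~\ref{prop:cc}(3), the metric $(P^{-1}\phi)^{2/a}h$ has $R>0$, and $P>0$. Every representative with $Q_{2\gamma}\geq0$ is of this form, and the choice $\phi=1$ gives~(3) and~(4).
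\end{proof}

\section{Counterexamples for $\gamma>2$}
\label{sec:examples}

In each of our examples the Poisson equation separates and $Q_{2\gamma}$ is constant. We detect the failure of the maximum principle by the following observation, which was used for $P_6$ in~\cite{GLW}.

\begin{lem}
\label{lem:spectral}
Suppose that $P_{2\gamma}1=\Lambda_0$ is constant and that $P_{2\gamma}$ has an eigenvalue $\Lambda\in[0,\Lambda_0)$. Then there is an $f$ with $P_{2\gamma}f>0$ and $\min f<0$.
\end{lem}

\begin{proof}
An eigenfunction $\varphi$ for $\Lambda$ has mean zero, so we may assume that $\min\varphi=-1$. Take $f=c+\varphi$ with $\Lambda/\Lambda_0<c<1$.
\end{proof}

We will also need to prescribe an eigenvalue of an Einstein factor.

\begin{lem}
\label{lem:sigma}
Given $q\geq4$, $\kappa<0$ and $\lambda>0$, there is a closed manifold $(\Sigma^q,g_\Sigma)$ with $\Ric=\kappa g_\Sigma$ for which $\lambda$ is an eigenvalue of $-\Delta$.
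\end{lem}

\begin{proof}
We take a product of rescaled hyperbolic manifolds of dimensions $2$ and $q-2$. It suffices to see that each positive number is an eigenvalue of some hyperbolic surface of genus two. The eigenvalues $\lambda_j$ are continuous on the connected Teichm\"uller space, and $\lambda_j\to\infty$ at each point. Moreover, $\inf\lambda_1=0$ and $\inf\lambda_j\leq1/4$ for all $j$ by~\cite[Section~8.1]{Buser}, while $\sup\lambda_1>1/4$ by~\cite{Jenni}. Now apply the intermediate value theorem.
\end{proof}

\subsection{The simple case: $\gamma>3$ with $n$ even, or $\gamma>7/2$}
\label{subsec:product}
Let $\Ric(g_\Sigma)=-(q-1)g_\Sigma$, and consider on $\bR^{n-q+1}\times\Sigma^q$ the Poincar\'e--Einstein metric
\[ g_+=dt^2+\sinh^2t\,g_{\bS^{n-q}}+\cosh^2t\,g_\Sigma \]
(cf.\ \cite{GL}). Put $\gamma_0=\frac n2+1-q$. The defining function $r=2e^{-t}$ induces the product metric on the boundary, which has $R=2(n-1)(\gamma_0-1)$.

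Let $f$ be the product of a spherical harmonic of degree $\ell$ and an eigenfunction on $\Sigma$ with eigenvalue $u(q-1-u)$. Set
\[ \xi=\frac{a+\ell-u}{2},\qquad\xi'=\frac{\gamma_0-\gamma+\ell+u}{2}. \]
The regular separated solution of $Lv=0$ is
\[ v=f\,\sinh^\ell t\,\cosh^{-u}t\;{}_2F_1\bigl(\xi,\xi+\gamma;\xi+\xi'+\gamma;-\sinh^2t\bigr). \]
The connection formula at infinity gives $P_{2\gamma}f=\Lambda(\ell,u)f$, where
\begin{equation}
\label{eqn:gamma}
\Lambda(\ell,u)=4^\gamma\frac{\Gamma(\xi+\gamma)\Gamma(\xi'+\gamma)}{\Gamma(\xi)\Gamma(\xi')} .
\end{equation}
By continuity this holds also for integral $\gamma$. Versions of~\eqref{eqn:gamma} are well known; see~\cite{Ao,CM}.

Choose the integer $q$ so that $2<\gamma-\gamma_0\leq3$. Then $q\geq4$. In the present range of $\gamma$ we have $\gamma_0\geq1$, so $R\geq0$. Since $\Gamma$ is positive on $(-2,-1)$ and negative on $(-1,0)$,
\[ \Lambda(0,0)>0,\qquad\Lambda(2,0)<0,\qquad\Lambda(2,\gamma-\gamma_0-2)=0 . \]
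By Lemma~\ref{lem:sigma}, we may choose $\Sigma$ so that the last of these is an eigenvalue. Together with Lemma~\ref{lem:spectral}, this proves both parts of Theorem~\ref{thm:sharp} in this range.

If $\gamma=7/2$ and $n$ is odd, take instead $\gamma_0=3/2$. Then $R>0$ and $\Lambda(1,0)<0=\Lambda(0,0)$, which proves part~(2) in this case too.

\begin{remark}
\label{rk:yamabe}
Let $n\geq6$ be even, $\gamma\in(1,2)$ and $\gamma_0=-1$. The numerator of~\eqref{eqn:gamma} has no pole for any mode, so $P_{2\gamma}$ is defined, and the three signs above are unchanged. Here $R<0$. Thus Theorem~\ref{thm:equivalence} fails without the assumption on the Yamabe constant.
\end{remark}

\subsection{The case $\gamma\in(2,3)$}
\label{subsec:helix}
We start from the AdS soliton $dt^2+\bar A^2d\theta^2+\bar C^2g_{T^{n-1}}$ on $\bR^2\times T^{n-1}$, which appears in~\cite[Proposition~6.8]{CC}. Here
\[ \bar C=\cosh^{2/n}\frac{nt}2,\qquad\bar A=\frac2n\bar C\tanh\frac{nt}2,\qquad\bar V:=\bar A\bar C^{n-1}=\frac{\sinh nt}{n}. \]
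We use the defining function $r=e^{-t}$. For $\lambda\geq0$, let $v_\lambda(t)$ be the regular solution of $Lv=\lambda\bar C^{-2}v$ with $r^{-a}v\to1$, and let $\bar S(\lambda)$ be the coefficient of $r^{2\gamma}$ in $r^{-a}v_\lambda$. Then $P_{2\gamma}$ acts by $d_\gamma\bar S(\lambda)$ on the eigenfunctions of $T^{n-1}$ with eigenvalue $\lambda$. We write $\fp$ for the Hadamard finite part of an integral at $r=0$.

\begin{lem}
\label{lem:soliton}
For every nonintegral $\gamma\in(1,n/2)$ we have $\bar S(0)<0$. If also $\gamma\in(2,3)$, then $\bar S'(0)>0$.
\end{lem}

\begin{proof}
Since $Le^{-at}=-an(\coth nt-1)e^{-at}$, the function $\phi=e^{at}v$ satisfies
\[ (\bar Ve^{-2at}\phi')'=\bigl(an(\coth nt-1)+\lambda\bar C^{-2}\bigr)\bar Ve^{-2at}\phi . \]
So a regular solution which is positive at $t=0$ has $\phi$ increasing, and $0<r^{-a}v_\lambda\leq1$. When $\lambda=0$ we have $\phi=1+\bar S(0)r^{2\gamma}+O(r^{2n})$, and $\bar Ve^{-2at}\phi'$ increases from $0$ to $-\frac\gamma n\bar S(0)$. Hence $\bar S(0)<0$.

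Green's formula gives
\[ \bar S(\lambda)-\bar S(0)=-\frac{n\lambda}{\gamma}\fp\int_0^1\bar V\bar C^{-2}v_0v_\lambda\,\frac{dr}r . \]
Thus $\bar S'(0)$ is a negative multiple of $\fp\int_0^1r^{1-2\gamma}\Psi\,dr$, where
\[ \Psi=(1-r^{2n})(1+r^n)^{-4/n}(r^{-a}v_0)^2\leq1,\qquad\Psi=1+O(r^{2\gamma}). \]
This finite part equals $\frac1{2-2\gamma}+\int_0^1r^{1-2\gamma}(\Psi-1)\,dr$, which is negative.
\end{proof}

For the rest of this subsection, $2<\gamma<\min\{3,n/2\}$. Since $d_\gamma<0$, we can fix $\lambda_0>0$ with
\begin{equation}
\label{eqn:dip}
0<d_\gamma\bar S(\lambda_0)<d_\gamma\bar S(0).
\end{equation}
Choosing a torus with eigenvalue $\lambda_0$ proves Theorem~\ref{thm:sharp}(1). To prove part~(2), we lower both numbers in~\eqref{eqn:dip} by the same amount.

Let $k$ be a positive integer, let $z$ be a complex coordinate on a flat torus $T^2$, and let $g_\kappa$ be the round metric on $\bS^{n-3}$ with $\Ric=\kappa g_\kappa$. On $\bR^2\times T^2\times\bS^{n-3}$ consider
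\begin{equation}
\label{eqn:helix}
g_+=dt^2+A^2d\theta^2+B^2\bigl(\cosh2\alpha\,|dz|^2+\sinh2\alpha\,\Real(e^{2ik\theta}dz^2)\bigr)+C^2g_\kappa,
\end{equation}
where $A,B,C,\alpha$ are functions of $t$. Helical metrics of this type have been used in holography; see~\cite{DGP}. Set
\[ V=AB^2C^{n-3},\qquad\sigma=2k^2A^{-2}\sinh^22\alpha, \]
so that $\Delta f=V^{-1}(Vf')'$ for functions of $t$. The level sets of $t$ have Ricci eigenvalues $-\sigma$, $\pm k^2A^{-2}\sinh4\alpha$ and $\kappa C^{-2}$. The tangential Einstein equations are therefore
\begin{equation}
\label{eqn:ode}
\begin{aligned}
\Delta\log A&=n-\sigma, & \Delta\log B&=n,\\
\Delta\log C&=n+\kappa C^{-2},\quad & \Delta\alpha&=k^2A^{-2}\sinh4\alpha .
\end{aligned}
\end{equation}
In particular,
\begin{equation}
\label{eqn:volume}
V''=(n^2+R_t)V,\qquad R_t:=(n-3)\kappa C^{-2}-\sigma,
\end{equation}
where $R_t$ is the scalar curvature of the level set.

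We impose $A=t+O(t^3)$, $B(0)=C(0)=1$ and $\alpha=\alpha_0t^{2k}+O(t^{2k+2})$, with $\alpha_0\geq0$. This is a standard regular singular initial value problem (cf.\ \cite{EW}). It has a unique local power series solution with $A$ odd and $B,C,\alpha$ even, which depends continuously on $\alpha_0$. The resulting metric is smooth at $t=0$. The mixed components of its Ricci tensor vanish by reflection symmetry, so $\Ric+ng_+=E\,dt^2$ for some function $E$. The Bianchi identity shows that $EV^2$ is constant, and hence $E=0$.

We compare the solution with the soliton, for which we put $\bar B=\bar C$.

\begin{lem}
\label{lem:stability}
There is an $\eta_0=\eta_0(n)>0$ with the following property. If $\kappa\leq\eta\leq\eta_0$ and $\sigma\leq\eta e^{-2t}$ on $[0,t_1)$, then on this interval
\[ \bigl(\log(Z/\bar Z)\bigr)'=O(\eta e^{-2t})\qquad\text{for }Z=A,B,C,V, \]
with constants depending only on $n$.
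\end{lem}

\begin{proof}
As long as $C\geq\bar C/2$, we have $R_t=O(\eta e^{-2t})$. By~\eqref{eqn:volume}, the quotient $w=V/\bar V$ solves $(\bar V^2w')'=R_t\bar V^2w$ with $w(0)=1$. For small $\eta$, integration gives $w'=O(\eta e^{-2t})$. Inserting this into
\[ \frac{B'}B=\frac nV\int_0^tV,\qquad\frac{C'}C=\frac1V\int_0^t(n+\kappa C^{-2})V \]
gives the claim for $B$ and $C$, and hence for $A$. If $\eta_0$ is small, the resulting bound shows that $C\geq\bar C/2$ never fails.
\end{proof}

Now fix $\tau>0$ and set
\[ \kappa=1/k,\qquad\varepsilon=\sqrt\tau\,k^{-\gamma}. \]
Since $\gamma>2$, we have $\varepsilon^2k^4\to0$. In what follows, implied constants are independent of $k$.

\begin{lem}
\label{lem:existence}
For large $k$ there is an $\alpha_0$ for which the solution exists on $[0,\infty)$, the function $\alpha$ increases to $\varepsilon$, and
\begin{equation}
\label{eqn:apriori}
\sigma=O(\varepsilon^2k^2e^{-2t}),\qquad\alpha'=O(\varepsilon k^2e^{-2t}).
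\end{equation}
\end{lem}

\begin{proof}
By~\eqref{eqn:ode}, $\alpha$ is nonnegative and nondecreasing, and $\Delta\alpha\geq4k^2A^{-2}\alpha$. Suppose that on some interval $[0,t_1)$ with $t_1>1$ we have
\begin{equation}
\label{eqn:bootstrap}
\sigma\leq\eta_0e^{-2t},\qquad\alpha\leq2\varepsilon .
\end{equation}
By Lemma~\ref{lem:stability}, for large $k$ we have
\[ A\Delta A\leq nA^2+(A')^2\leq4k^2\quad\text{on }(0,1]. \]
Hence $V(\alpha'A-\alpha A')\geq0$, and $\alpha/A$ is nondecreasing on $(0,1]$. It follows that $\alpha/A=O(\varepsilon e^{-t})$ on $[0,t_1)$. This gives the first estimate in~\eqref{eqn:apriori}, and integrating the equation for $\alpha$ gives the second. In particular, the solution cannot break down while~\eqref{eqn:bootstrap} holds.

Let $\mathcal I$ be the set of $\alpha_0\geq0$ for which~\eqref{eqn:bootstrap} holds on $[0,\infty)$ and $\alpha(\infty)<\varepsilon$. It contains $0$. It is open in $[0,\infty)$: continuous dependence controls nearby solutions on a long compact interval, and~\eqref{eqn:apriori} controls them afterwards.

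The set $\mathcal I$ is also bounded. Indeed, $V\geq A$, so $w=\exp\bigl(-2k\int_t^1V^{-1}\bigr)$ satisfies $\Delta w\leq4k^2A^{-2}w$. Thus $\alpha/w$ is nondecreasing. Since $V^{-1}=t^{-1}+O(1)$, this yields $\alpha(1)\geq c_k\alpha_0$ for some $c_k>0$.

The solution with $\alpha_0=\sup\mathcal I$ satisfies~\eqref{eqn:bootstrap} and $\alpha\leq\varepsilon$ by continuity, so it is global. As $\sup\mathcal I\notin\mathcal I$, it has $\alpha(\infty)=\varepsilon$.
\end{proof}

For these solutions, define $S_k(\lambda)$ in the same way as $\bar S(\lambda)$, using the equation $Lv=\lambda C^{-2}v$.

\begin{prop}
\label{prop:shift}
For large $k$, the metric~\eqref{eqn:helix} is Poincar\'e--Einstein, and the representative determined by $r=e^{-t}$ has constant positive scalar curvature. There is a constant $c=c(n,\gamma)>0$ such that, if $\lambda_k\to\lambda\geq0$, then
\[ S_k(\lambda_k)\longrightarrow\bar S(\lambda)+c\tau . \]
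\end{prop}

\begin{proof}
Let $D=r\partial_r$ and $r_0=e^{-1}$. Call a sequence of functions on $(0,r_0]$ \emph{tame} if it has the form $f_{k,0}+f_{k,2}r^2+O(r^4)$ with bounded coefficients. If a tame sequence converges pointwise, then so do its coefficients. Since $\gamma<3$, so do the numbers $\fp\int_0^{r_0}r^{1-2\gamma}f_k\,dr$. We will use the following rule, proved by integrating from $r_0$. Suppose that $s>4$ and $f_k(r_0)$ is bounded. If $(D-s)f_k$ is $O(r^2)$, or is tame, then the same is true of $f_k$.

\emph{Step 1: The metric.} Put $y=V'/V-n$, and $y_Z=Z'/Z-1$ for $Z=A,B,C$. Lemma~\ref{lem:stability} applies with $\eta=O(1/k)$. Hence $y$, $y_Z$ and $rZ$ converge to their soliton values, and $y,y_Z=O(r^2)$. Each $rZ$ is therefore a constant plus $O(r^2)$. By~\eqref{eqn:apriori}, $\alpha=\varepsilon+O(\varepsilon k^2r^2)$. Since $\varepsilon^2k^4\to0$, it follows that $\sigma$ and $C^{-2}$ are tame. Equations~\eqref{eqn:ode} and~\eqref{eqn:volume} become
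\begin{align}
(D-2n)y&=y^2-R_t,\label{eqn:y}\\
(D-n)y_Z&=y+yy_Z+n-\Delta\log Z,\notag\\
(D-n)D\alpha&=yD\alpha+k^2A^{-2}\sinh4\alpha.\label{eqn:alpha}
\end{align}
So $y$, $y_Z$ and $rZ$ are tame. The right side of~\eqref{eqn:alpha} is an $O(\varepsilon k^2)$ constant times $r^2$, plus $O(\varepsilon k^4r^4)$. Integrating, we obtain
\begin{equation}
\label{eqn:alpha_expansion}
\alpha=\varepsilon\bigl(1+b_k(kr)^2+O((kr)^4)\bigr),\qquad b_k=O(1).
\end{equation}
These expansions and the equations show that $r^2g_+$ extends as a $C^2$ metric. The boundary metric is smooth. Its scalar curvature $\lim r^2R_t$ is positive because $\varepsilon^2k^2=o(\kappa)$.

\emph{Step 2: The scattering coefficient.} The function $\phi=r^{-a}v$ solves
\begin{equation}
\label{eqn:phi}
(D-2\gamma)D\phi=y(D+a)\phi+\lambda_kC^{-2}\phi .
\end{equation}
First normalize $v$ to equal one at $t=0$. These solutions converge in $C^1$ on compact $t$-intervals. The coefficients on the right of~\eqref{eqn:phi} are $O(r^2)$, so Gronwall's inequality bounds $\phi$ and $D\phi$. As $2\gamma>4$, our rule shows first that $D\phi=O(r^2)$, and then that $D\phi$ and $\phi$ are tame. In particular $\phi|_{r=0}$ converges to its soliton value, which is positive. We may therefore renormalize so that $\phi|_{r=0}=1$.

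Set $c_0=\frac a{2(n-\gamma)}$ and $\Phi=D\phi-c_0y$. By~\eqref{eqn:y} and~\eqref{eqn:phi},
\[ (D-2\gamma)\Phi=r^2N-c_0\sigma, \]
where
\[ N=r^{-2}\bigl(yD\phi+ay(\phi-1)-c_0y^2+\lambda_kC^{-2}\phi+c_0(n-3)\kappa C^{-2}\bigr). \]
The sequence $N$ is tame and converges pointwise to its soliton value. For fixed $k$, the expansion of $y$ is even below order $n$, so the coefficient of $r^{2\gamma}$ in $\Phi$ is $2\gamma S_k(\lambda_k)$. Hence
\begin{equation}
\label{eqn:split}
\begin{split}
2\gamma S_k(\lambda_k)&=r_0^{-2\gamma}\Phi(r_0)-\fp\int_0^{r_0}r^{1-2\gamma}N\,dr\\
&\quad+c_0\fp\int_0^{r_0}r^{-1-2\gamma}\sigma\,dr .
\end{split}
\end{equation}
The same identity holds for the soliton with $\sigma=0$. Thus the first line on the right converges to $2\gamma\bar S(\lambda)$.

\emph{Step 3: The boundary layer.} Put $s=kr$ and $\beta_k(s)=\alpha/\varepsilon\in[0,1]$, and let $A_\infty=\lim_{r\to0}r\bar A$. By~\eqref{eqn:apriori} and~\eqref{eqn:alpha}, the $\beta_k$ are locally precompact. Every limit is a bounded solution of the Bessel equation
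\[ (s\partial_s-n)s\partial_s\beta=4A_\infty^{-2}s^2\beta \]
with $\beta(0)=1$. There is only one such solution, so $\beta_k$ converges to
\[ \beta(s)=\frac1{\Gamma(n/2)}\int_0^\infty\exp\Bigl(-u-\frac{s^2}{A_\infty^2u}\Bigr)u^{\frac n2-1}\,du . \]

Write $\sigma=\varepsilon^2s^2W_k(s)$. The $W_k$ are uniformly bounded and converge to $W=8A_\infty^{-2}\beta^2$. By Step~1, $W_k=W_{k,0}+W_{k,2}s^2+O(s^4)$ with bounded coefficients. The function $s^{1-2\gamma}\min\{s^4,s^2\}$ is integrable on $(0,\infty)$ because $2<\gamma<3$. Dominated convergence now gives
\begin{align*}
\fp\int_0^{r_0}r^{-1-2\gamma}\sigma\,dr&=\tau\fp\int_0^{kr_0}s^{1-2\gamma}W_k\,ds\\
&\longrightarrow\tau\int_0^\infty s^{1-2\gamma}\bigl(W-W(0)-\tfrac12W''(0)s^2\bigr)\,ds .
\end{align*}
The integral formula for $\beta$ shows that $W$ is a strictly convex function of $s^2$. The last integral is therefore positive, and the proposition follows from~\eqref{eqn:split}.
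\end{proof}

By~\eqref{eqn:dip}, we can choose $\tau$ so that
\[ d_\gamma\bar S(\lambda_0)<|d_\gamma|c\tau<d_\gamma\bar S(0). \]
The eigenvalues of $g_\kappa$ are $\frac{\ell(\ell+n-4)}{k(n-4)}$, so we can choose eigenvalues $\lambda_k\to\lambda_0$. For large $k$, Proposition~\ref{prop:shift} gives $R>0$ and $P_{2\gamma}1=d_\gamma S_k(0)>0$, while the eigenvalue $d_\gamma S_k(\lambda_k)$ of $P_{2\gamma}$ is negative. This proves Theorem~\ref{thm:sharp}(2) for $\gamma\in(2,3)$.

\subsection{The case $\gamma\in[3,7/2]$}
\label{subsec:nut}
Here $n\geq7$, and we use a metric from the generalized Taub--NUT family~\cite{LPP,MS}. Let $g_{\bS^2}$ have Gauss curvature $n-2$. Let $\omega$ be the invariant connection form on the Hopf bundle, scaled so that $d\omega$ is twice the area form. Let $\Sigma^{n-3}$ be closed with $\Ric=-2g_\Sigma$. For $\rho\geq1$ set
\begin{gather*}
g_+=F^{-1}d\rho^2+F\omega^2+(\rho^2-1)g_{\bS^2}+\rho^2g_\Sigma,\\
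\Omega=\rho^{n-3}(\rho^2-1),\qquad F=\frac\rho\Omega\int_1^\rho(n-2s^{-2})\Omega(s)\,ds .
\end{gather*}
On functions of $\rho$ we have $\Delta f=\Omega^{-1}(\Omega Ff')'$. The tangential Einstein equations are
\begin{gather*}
\Delta\log\rho=n-\frac2{\rho^2},\qquad\tfrac12\Delta\log F=n+\frac{2F}{(\rho^2-1)^2},\\
\tfrac12\Delta\log(\rho^2-1)=n+\frac{n-2}{\rho^2-1}-\frac{2F}{(\rho^2-1)^2}.
\end{gather*}
The first is the definition of $F$, and the others follow from it by differentiation. Since $F'(1)=\frac{n-2}2$, the metric closes up smoothly on $\bR^4\times\Sigma$. The remaining Einstein equation follows from the Bianchi identity, as before. The boundary metric $\omega^2+g_{\bS^2}+g_\Sigma$ has
\[ R=2(n-2)-2-2(n-3)=0. \]

Let $\Lambda(\lambda)$ be the number by which $P_{2\gamma}$ acts on eigenfunctions of $\Sigma$ with eigenvalue $\lambda$. It is determined by a radial equation which does not involve $\Sigma$, and it is continuous in $\lambda\geq0$.

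\begin{prop}
\label{prop:nut}
Let $\gamma<n/2$. Suppose that $\gamma=3$, or that $\gamma\in(3,7/2]$ and $n$ is odd. Then $\Lambda(0)>0$, and $\Lambda(\lambda)<\Lambda(0)$ for some $\lambda>0$. If $\gamma=3$ or $n\geq39$, then $\Lambda(\lambda)<0$ for some $\lambda>0$.
\end{prop}

\begin{proof}
Introduce the notation
\begin{gather*}
x=\rho^{-2},\qquad[s]=\frac{1-x^s}{1-x},\qquad b=\frac n2-3,\qquad\epsilon=\gamma-3,\\
m=\frac b{(b+1)(b+2)},\qquad\mu_l=a+2l,\qquad\beta_l=\frac{2(2l-2-\epsilon)\mu_l}{b+2}.
\end{gather*}
Thus $a=b-\epsilon$, and $[s]$ is increasing in $s$. Evaluating the integral which defines $F$ gives $xF=1-\frac{2x}{b+2}-mx^2[b+1]$. Consequently,
\begin{equation}
\label{eqn:monomial}
(L-\lambda x)\rho^{-\mu_l}=-\rho^{-\mu_l}\bigl(4l(\gamma-l)+(\beta_l+\lambda)x+m\mu_l^2x^2[b+1]\bigr).
\end{equation}
The formal solution of $(L-\lambda x)v=0$ begins with
\[ \tilde v=\rho^{-a}(1+u_1x+u_2x^2+u_3x^3). \]
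Put $u_0=1$, $w_l=\mu_l^2u_l$ and $e=8(1+\epsilon)$. By~\eqref{eqn:monomial}, the coefficients are determined by
\begin{equation}
\label{eqn:recursion}
\begin{gathered}
4(2+\epsilon)u_1=-(\beta_0+\lambda),\qquad eu_2=-(\beta_1+\lambda)u_1-mw_0,\\
12\epsilon u_3=-\Pi,\qquad\Pi:=(\beta_2+\lambda)u_2+m(w_0+w_1).
\end{gathered}
\end{equation}
Set $\lambda_\ast=-\beta_0>0$.

\emph{Case 1: $\gamma=3$.} Here $\Pi$ is the obstruction to solving for $u_3$, so
\[ \Lambda(\lambda)=64\Pi=(\lambda-\lambda_\ast)\bigl(\lambda(\lambda+\beta_2)-16m(b^2+2b+2)\bigr). \]
Since $\lambda_\ast=4m(b+1)$ and $\lambda_\ast+\beta_2=8$, the second factor equals $-16mb^2$ at $\lambda_\ast$. Hence $\Lambda(0)>0$, and $\Lambda<0$ just to the right of $\lambda_\ast$.

\emph{Case 2: $0<\epsilon\leq1/2$ and $n$ odd.} Now either $b=1/2$ or $b\geq3/2$. By~\eqref{eqn:monomial}, $(L-\lambda x)\tilde v=\rho^{-a}x^4\mR_\lambda$, where
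\begin{gather*}
\mR_\lambda=\frac{(Z+\lambda)\Pi}{12\epsilon}-m\bigl(w_0[b-1]+w_1[b]+w_2[b+1]\bigr),\\
Z=\beta_3+m\mu_3^2x[b+1].
\end{gather*}
Let $v_\lambda$ be the regular solution with $\rho^av_\lambda\to1$. It is positive, since a zero would produce a Dirichlet eigenvalue below $n^2/4$, contrary to Lee's theorem. The Wronskian of $v_0$ and $v_\lambda$ shows that $v_\lambda/v_0$ is nondecreasing in $\rho$, so $v_\lambda\leq v_0$. The expansion of $r\rho$ in $1/\rho$ is even below order $n$, so the coefficient of $\rho^{-a-2\gamma}$ in $v_\lambda-\tilde v$ is $\Lambda(\lambda)/d_\gamma$. Green's formula then gives
\begin{equation}
\label{eqn:representation}
\Lambda(\lambda)=\frac{d_\gamma}{2\gamma}\int_1^\infty v_\lambda\mR_\lambda\,\rho^{-a-8}\,\Omega\,d\rho,\qquad d_\gamma>0 .
\end{equation}
The first two claims thus follow once we show that
\begin{equation}
\label{eqn:chain}
\mR_0>\mE\geq\max\{0,\mR_{\lambda_\ast}\}\quad\text{for }0<x<1,
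\end{equation}
where
\[ \mE=mw_0\left(\frac{Z(e-\beta_2)}{12\epsilon e}+\frac{m\mu_2^2}{e}[b+1]-[b-1]\right). \]

Put $\zeta=\frac{\mu_3}{9(b+2)}\in(\frac19,\frac13)$, and note that $\beta_3\geq63\zeta$. When $\lambda=0$ we have $u_1>0$ and $u_2=-mw_0/e+u_2'$, where $u_2'=-\beta_1u_1/e\geq0$. Since $\mu_2^2\leq\frac43\mu_1\mu_3$,
\[ \mu_2^2u_2'=\frac{\epsilon\mu_2^2}{4(1+\epsilon)(b+2)\mu_1}w_1\leq\zeta w_1 . \]
Therefore
\[ \mR_0-\mE\geq mw_1\bigl(Z/6-[b]-\zeta[b+1]\bigr). \]
If $b=1/2$, this is positive because $Z>16$, $[b]\leq1$ and $[b+1]\leq2$. If $b\geq3/2$, then $m\mu_3^2\geq m(b+\frac{11}2)^2\geq8$. Since $1+x[b+1]\geq[b+1]$, we get
\begin{equation}
\label{eqn:Z}
Z\geq\min\{63\zeta,8\}[b+1]>6(1+\zeta)[b+1].
\end{equation}
So $\mR_0>\mE$ in both cases.

Next, a direct computation gives
\begin{equation}
\label{eqn:identity}
e-\beta_2=\lambda_\ast+8\epsilon\frac{b+4}{b+2}>0 .
\end{equation}
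If $b=1/2$, then $[b-1]<0$, so $\mE>0$. Let $b\geq3/2$. From $\lambda_\ast\geq\frac{10\epsilon(b-1/2)}{b+2}$ we get
\[ \frac{e-\beta_2}{\epsilon}\geq\frac{18b+27}{b+2}\geq\frac{108}7 . \]
We also have $e\leq12$ and $m\mu_2^2\geq3$, while $Z\geq7[b+1]$ by~\eqref{eqn:Z}. Hence
\[ \mE\geq mw_0\bigl(\tfrac34[b+1]+\tfrac14[b+1]-[b-1]\bigr)\geq0 . \]
When $\lambda=\lambda_\ast$ we have $u_1=0$ and $u_2=-mw_0/e$. By~\eqref{eqn:identity},
\[ \mE-\mR_{\lambda_\ast}=\frac{mw_0\lambda_\ast}{12\epsilon e}\left(Z-8\epsilon\frac{b+4}{b+2}\right). \]
This is positive because $Z\geq\frac{7\mu_3}{b+2}$, which completes the proof of~\eqref{eqn:chain}.

Finally, let $n\geq39$, so that $b\geq33/2$. Choose $\lambda>\lambda_\ast$ such that $u_2=0$. By~\eqref{eqn:recursion}, this means that $u_1=-t$, where $t$ is the positive root of
\[ t\left(4(2+\epsilon)t+\frac{4(a-\epsilon)}{b+2}\right)=mw_0 . \]
We claim that $|w_1|>\frac{11}{10}w_0$. Otherwise $t<\frac{11}{10}$, so $mw_0<15t\leq\frac{33}2w_0\mu_1^{-2}$, which contradicts $m\mu_1^2>b$. Since $\beta_3>6$ and $m\mu_3^2>12$, we also have
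\[ Z/6-[b]>x[b+1]\geq10x^{b-1}. \]
Using $[b]-[b-1]=x^{b-1}$, we conclude that
\[ m^{-1}\mR_\lambda\leq-(|w_1|-w_0)\bigl(Z/6-[b]\bigr)+w_0x^{b-1}<0 . \]
By~\eqref{eqn:representation}, $\Lambda(\lambda)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Subsections~\ref{subsec:product} and~\ref{subsec:helix} leave only cases covered by Proposition~\ref{prop:nut}. In those cases, continuity gives a $\lambda>0$ with $0<\Lambda(\lambda)<\Lambda(0)$, and part~(1) follows from Lemmas~\ref{lem:sigma} and~\ref{lem:spectral}. For part~(2), the remaining cases have $\gamma=3$ or $n\geq39$, and we apply Lemma~\ref{lem:sigma} to a $\lambda$ with $\Lambda(\lambda)<0$.
\end{proof}

\section{The first scattering pole}
\label{sec:pole}

For $\gamma\in(1,2)$ the soliton has $Q_{2\gamma}<0$. This sign persists for large AdS--Schwarzschild black holes, although their local curvatures $R$ and $Q_4$ are positive.

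\begin{proof}[Proof of Theorem~\ref{thm:pole}]
Let $g_\kappa$ be the round metric on $\bS^{n-1}$ with $\Ric=(n-2)\kappa g_\kappa$. On $\bR^2\times\bS^{n-1}$ consider the AdS--Schwarzschild metric
\[ g_+=F^{-1}d\rho^2+F\,d\theta^2+\rho^2g_\kappa,\qquad F=\rho^2+\kappa-(1+\kappa)\rho^{2-n}, \]
where $\rho\geq1$ and $\theta$ has period $4\pi/F'(1)$. The product metric on the boundary has $R>0$ and $Q_4=\frac{n(n-4)}8\kappa^2>0$. Hence $P_2>0$, and $P_4>0$ by~\cite{GM}.

The constant $P_{2\gamma}1$ is $d_\gamma$ times a ratio of connection coefficients of
\[ \rho^{1-n}(\rho^{n-1}Fv')'+a(n-a)v=0 \]
between the regular singular points $1$ and $\infty$. Take $\gamma=5/4$. The exponents do not depend on $\kappa$, and those at infinity do not differ by an integer, so the connection coefficients are continuous in $\kappa\geq0$. At $\kappa=0$ the equation is that of the soliton, with $\rho=\bar C$. By Lemma~\ref{lem:soliton}, $P_{5/2}1<0$ for small $\kappa>0$.

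Fix such a $\kappa$. Since $P_21>0$, there is a $\gamma_1\in(1,5/4)$ with $\mathcal S(\frac n2+\gamma_1)1=0$. The identity $\mathcal S(n-s)\mathcal S(s)=I$ then forces $\mathcal S$ to have a pole at $\frac n2-\gamma_1$.
\end{proof}

\end{document}
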